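\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title{Components of the Hilbert scheme of smooth projective curves from ramification divisors: the exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C05; Secondary 14H10, 14H30}
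\keywords{Hilbert scheme of curves, branched covering, Tschirnhausen bundle, Gaussian map}

\begin{document}

\begin{abstract}
Consider general $m$-sheeted coverings $X\to Y$ of curves of genus $\gamma\ge2$, where $X$ has genus $g$ and is embedded in $\PP^r$ by a subseries of the linear series of the ramification divisor, of degree $d$. We prove that these curves fill a component of the Hilbert scheme if and only if $(r+4)\gamma\ge 4g-d$ and, when $\gamma\in\{4,6\}$, also $d\ge 30(m-1)$. The component is then generically smooth. For $m=2$ this is the optimal form of a theorem of Choi, Iliev and Kim. We also show that the Hilbert scheme of smooth curves can have arbitrarily many regular components in the range $d\ge g+r$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\cI_{d,g,r}$ for the union of those components of the Hilbert scheme of $\PP^r$ whose general member is a smooth irreducible non-degenerate curve of degree $d$ and genus $g$. Each of them has dimension at least
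\[
\lambda_{d,g,r}:=(r+1)d-(r-3)(g-1),
\]
and a generically smooth component of exactly this dimension is called \emph{regular}. If $\rho(d,g,r):=g-(r+1)(g-d+r)\ge0$, Brill--Noether theory provides one regular component, the \emph{distinguished} one, which dominates $\mathcal M_g$.

The first examples of further components with $\rho\ge0$ came from coverings of $\PP^1$, see \cite{Har82, MS89}. Choi, Iliev and Kim \cite{CIK17, CIK21} used double coverings $\varphi:X\to Y$ of curves of genus $\gamma>0$, with $X$ embedded by a subseries of $|R_\varphi|$, where $R_\varphi$ is the ramification divisor. By \cite[Theorem A]{CIK21}, these curves fill a generically smooth component if
\[
\gamma\ge10,\qquad g\ge4\gamma-2,\qquad \max\Big\{\gamma,\frac{2(g-1)}{\gamma}\Big\}\le r\le g-3\gamma+2 .
\]
This gave examples with two regular components and $\rho\geq0$. The curves in question are quadric sections of cones and their projections. The theorem was extended to sections of cones by hypersurfaces of any degree by Flamini and Supino \cite{FS} in the linearly normal case, and in \cite[Theorem A$_m$]{CIK25} for projections, still with $r\ge\gamma\ge10$. In degree at least three such sections are special coverings of the base of the cone.

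Here we treat \emph{general} coverings of any degree, and decide in all cases whether they give a component. For integers $m\ge2$, $\gamma\ge2$ and $g$ put
\begin{equation}\label{eq:dR}
d:=2g-2-m(2\gamma-2),\qquad R:=g-1-(2m-1)(\gamma-1),
\end{equation}
and let $3\le r\le R$. Consider the simply branched coverings $\varphi:X\to Y$ of degree $m$, with $X$ of genus $g$ and $Y$ of genus $\gamma$, such that $\dim|R_\varphi|=R$. They form a dense open subset of the irreducible Hurwitz space of primitive coverings (Lemma \ref{lem:hurwitz}). Let $\cD^m_{d,g,r}\subset\cI_{d,g,r}$ be the closure of the set of all such curves $X$ embedded in $\PP^r$ by a subseries of $|R_\varphi|$. It is irreducible or empty, and for $m=2$ it is the family of \cite{CIK21}.

\begin{theoremA}
Let $m\ge2$ and $\gamma\ge2$, let $d$ and $R$ be as in \eqref{eq:dR}, and let $3\le r\le R$. Then $\cD^m_{d,g,r}$ is an irreducible component of $\cI_{d,g,r}$ if and only if both of the following conditions hold:
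\begin{enumerate}
\item[(i)] $\varepsilon:=(r+4)\gamma+d-4g\ge0$;
\item[(ii)] if $\gamma\in\{4,6\}$, then $d\ge30(m-1)$.
\end{enumerate}
In that case the component is generically smooth and
\[
\dim\cD^m_{d,g,r}=\lambda_{d,g,r}+\varepsilon .
\]
\end{theoremA}

For $m=2$ we have $\varepsilon=r\gamma-2g+2$. So the three hypotheses $\gamma\ge10$, $g\ge4\gamma-2$ and $r\ge\gamma$ of \cite{CIK21} can all be dropped. One obtains a generically smooth component whenever $2(g-1)/\gamma\le r\le g-3\gamma+2$, with exactly seven exceptions
\[
\begin{aligned}
(\gamma,g,r)={}&(4,19,9),\ (4,20,10),\ (4,21,10),\ (4,21,11),\\
&(6,24,8),\ (6,25,8),\ (6,25,9),
\end{aligned}
\]
in which the family is not a component. The same method shows that the number of regular components is unbounded.

\begin{theoremB}
For every $r\ge5$ there are infinitely many pairs $(d,g)$ with $\rho(d,g,r)\ge0$, and with $d\ge g+r$ if $r\ge6$, such that $\cI_{d,g,r}$ has at least $\max\{2,(3r-5)/28\}$ regular components.
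\end{theoremB}

In Section \ref{sec:prelim} we express the obstruction space of $X\subset\PP^r$ through a Gaussian map on $Y$ with coefficients in the Tschirnhausen bundle of $\varphi$. In Section \ref{sec:gauss} we prove that this map is surjective under (i) and (ii). The main outside inputs there are semistability theorems of Coskun, Larson and Vogt \cite{CLVn, CLVt}. In the special case $m=2$, $r=R$, $\gamma\notin\{4,6\}$, the surjectivity also follows from interpolation for normal bundles of canonical curves \cite{LV}. Section \ref{sec:A} contains the proof of Theorem A and a corresponding extension of the results of \cite{FS, CIK25}. Theorem B is proved in Section \ref{sec:B}.

The ground field is $\CC$. Curves are smooth, connected and projective unless we say otherwise. The slope of a vector bundle is denoted by $\mu$. Throughout,
\[
n:=m-1 .
\]

\section{Motivation and preliminary results}\label{sec:prelim}

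Let $Y$ be a curve of genus $\gamma$. By a \emph{simple covering} we mean a finite morphism $\varphi:X\to Y$ of degree $m$ with reduced branch divisor, where $X$ is smooth but possibly disconnected. The trace gives a splitting $\varphi_*\cO_X=\cO_Y\oplus\cE^\vee$, and the rank $n$ bundle $\cE$ is the \emph{Tschirnhausen bundle}. If $e=\deg\cE$, there are $2e$ branch points, and $g-1=e+m(\gamma-1)$ for connected $X$. By duality, $\varphi_*\cO_X(R_\varphi)=\cO_Y\oplus\cE$. For $m=2$ this is the rank two bundle whose ruled surface is used in \cite{CIK21}. For any $m$, it allows us to carry out all computations on $Y$. The numbers in Theorem A become
\begin{equation}\label{eq:num}
d=2e,\qquad R=\chi(\cE)=e-n(\gamma-1),\qquad \varepsilon=r\gamma-2e-4n(\gamma-1).
\end{equation}

For $m\ge3$ we cannot assume that $\cE$ is a general vector bundle, so we need a supply of its specializations. Call a bundle on $Y$ \emph{attainable} if it lies in the closure, in the stack of vector bundles on $Y$, of the set of Tschirnhausen bundles of simple coverings. An open property that holds for an attainable bundle holds for the Tschirnhausen bundle of some simple covering. The use of nodal coverings below follows \cite{DP} and \cite[\S4]{CLVt}.

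\begin{lemma}\label{lem:attain}
Let $\cE$ be the Tschirnhausen bundle of a simple covering $\varphi:X\to Y$, and let $D$ be a reduced divisor on $Y$ disjoint from the branch locus.
\begin{enumerate}
\item[(a)] Identifying two points of $\varphi^{-1}(p)$ for each $p\in D$ gives an attainable bundle $\cE'\supset\cE$ with $\cE'/\cE\cong\cO_D$.
\item[(b)] If $D_1,\dots,D_n$ are disjoint reduced divisors, then $\bigoplus_i\cO_Y(D_i)$ is attainable.
\item[(c)] The bundle $\cE(D)$ is attainable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\cE'$ be the Tschirnhausen bundle of the resulting nodal covering. Each identification imposes one linear condition on $\varphi_*\cO_X/\cO_Y$, so $\cE'/\cE\cong\cO_D$. Near a node the covering is $z^2=y^2$, where $y$ is a coordinate on $Y$. Replacing this by $z^2=y^2-t$ over a small disc, and leaving the covering unchanged elsewhere, deforms it to a simple covering.

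(b) Apply (a) to the disjoint union of copies $Y_0,\dots,Y_n$ of $Y$, gluing $Y_i$ to $Y_0$ along $D_i$.

(c) Near $p\in D$ let $s_0,\dots,s_n$ be the local sections of $\varphi$. The functions $f\circ s_i-f\circ s_0$ identify $\cE^\vee$ with $\cO_Y^{\oplus n}$ near $p$. For distinct points $p_1,\dots,p_n$ near $p$, gluing $s_i(p_i)$ to $s_0(p_i)$ replaces $\cO_Y^{\oplus n}$ by $\bigoplus_i\cO_Y(-p_i)$. Do this for every $p\in D$, apply (a), and let the $p_i$ tend to $p$.
\end{proof}

Let $\cH_e(Y)$ be the space of simple coverings of $Y$ with $\deg\cE=e$ and $H^1(\cE)=0$, and let $\cH_e$ be the corresponding space with $Y$ varying in $\mathcal M_\gamma$. These are the coverings in the definition of $\cD^m_{d,g,r}$. A connected covering is \emph{primitive} if it factors through no non-trivial \'etale covering of $Y$. By Gabai and Kazez \cite{GK}, the primitive simple coverings of $Y$ of given degree with a given positive number of branch points form an irreducible family; see also \cite[\S2.2]{CLVt}.

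\begin{lemma}\label{lem:hurwitz}
Let $\gamma\ge2$ and $e\ge n(\gamma-1)$. Then $\cH_e(Y)$ is a non-empty open subset of the space of primitive simple coverings. Hence $\cH_e(Y)$ is irreducible, and $\cH_e$ is irreducible of dimension $3\gamma-3+2e$.
\end{lemma}

\begin{proof}
If $H^1(\cE)=0$, every non-zero quotient bundle of $\cE$ has $\chi\ge0$, hence positive degree. So $\cE^\vee$ has no non-zero subsheaf of degree zero, and therefore $X$ is connected and $\varphi$ is primitive.

For non-emptiness, start from a connected \'etale covering. It has $e=0$ and $h^1(\cE)=n(\gamma-1)$. In general $H^1(\cE)^\vee=H^0(\varphi^*\omega_Y)/H^0(\omega_Y)$, and a non-zero element of this space separates two points of a general fibre. Gluing these points and smoothing raises $e$ by one and lowers $h^1(\cE)$. Once $h^1(\cE)=0$, further steps preserve the vanishing. The last assertion follows because $\cH_e\to\mathcal M_\gamma$ is smooth with irreducible fibres of dimension $2e$.
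\end{proof}

Let $M$ be a very ample line bundle on $Y$ with $h^0(M)\ge3$. For Theorem A we take $M=\omega_Y$, and for Theorem B we take $M$ non-special. Let $N_Y$ be the normal bundle of $Y$ embedded by $|M|$, and let $\cP$ be the rank two bundle of first order principal parts of $M$. There is an exact sequence
\begin{equation}\label{eq:jet}
0\to N_Y^\vee\otimes M\to H^0(M)\otimes\cO_Y\xrightarrow{\ j\ }\cP\to0,
\end{equation}
where locally $j(w)=(w,w')$. For a bundle $\cE$ of rank $n$ and degree $e$ put
\[
\cG:=\cE\otimes\omega_Y\otimes M^\vee ,
\]
and for a subspace $V\subseteq H^0(\cG)$ define
\[
\Phi_V:V\otimes H^0(M)\to H^0(\cG\otimes\cP),\qquad v\otimes w\mapsto v\otimes j(w).
\]
If $H^1(\cG)=0$, then $H^1(\cG\otimes\cP)=0$ by \eqref{eq:jet}, and Riemann--Roch gives
\begin{equation}\label{eq:target}
h^0(\cG\otimes\cP)=2e+4n(\gamma-1).
\end{equation}
We call $\cE$ \emph{$a$-good} (with respect to $M$) if $H^1(\cG)=0$ and $\Phi_V$ is surjective for some, hence for a general, subspace $V$ of dimension $a$. This is an open condition in families of triples $(Y,M,\cE)$ with $h^0(M)$ constant. So is the condition
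\begin{equation}\label{eq:va}
H^1(\cG(-Z))=0\quad\text{for every effective divisor $Z$ of degree $2$ on $Y$.}
\end{equation}
By Halphen's theorem, \eqref{eq:va} holds if $\cG$ is a sum of general line bundles of degrees at least $\gamma+3$.

\begin{lemma}\label{lem:normal}
Let $\varphi:X\to Y$ be a simple covering with $H^1(\cG)=0$, and put $L:=\omega_X\otimes\varphi^*M^\vee$. Assume that either $M=\omega_Y$, or $M$ is non-special and $m\ge3$.
\begin{enumerate}
\item[(a)] $X$ is connected, $H^0(\varphi^*M)=H^0(M)$ and $H^0(L)=H^0(\omega_Y\otimes M^\vee)\oplus H^0(\cG)$.
\item[(b)] If \eqref{eq:va} holds, then $L$ is very ample.
\item[(c)] Let $U\subseteq H^0(L)$ embed $X$ in $\PP^r$, and put $V:=U\cap H^0(\cG)$. If $M=\omega_Y$, assume that $V\ne U$. Then $H^1(N_{X/\PP^r})^\vee\cong\ker\Phi_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Serre duality $H^0(M\otimes\cE^\vee)=0$, and so $H^0(\cE^\vee)=0$. This gives the first two claims. The third follows from $\varphi_*L=(\omega_Y\otimes M^\vee)\oplus\cG$.

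(b) We must show that $h^0(\varphi^*M(x+y))=h^0(M)$ for all $x,y\in X$. Put $Z=\varphi(x)+\varphi(y)$. By \eqref{eq:va} and duality, $H^0(\varphi^*(M(Z)))=H^0(M(Z))$. Hence any section of $\varphi^*M(x+y)$ is the pull-back of a rational section of $M$ whose polar divisor $Z'$ satisfies $\varphi^*Z'\le x+y$. If $m\ge3$, this forces $Z'=0$. If $m=2$, then $M=\omega_Y$ and $\deg Z'\le1$, so $Z'=0$ by the residue theorem.

(c) We have $H^1(N_{X/\PP^r})^\vee=H^0(N_{X/\PP^r}^\vee\otimes L\otimes\varphi^*M)$. By (a) and the analogue of \eqref{eq:jet} for $(X,L,U)$, this is the space of tensors $\sum u_i\otimes w_i\in U\otimes H^0(M)$ which locally satisfy $\sum u_iw_i=0$ and $\sum w_i\,du_i=0$. Given the first equation, the second is equivalent to $\sum u_i\,dw_i=0$. Since $\varphi$ is generically \'etale, the space is thus the kernel of
\[
U\otimes H^0(M)\to H^0(L\otimes\varphi^*\cP)=H^0(\omega_Y\otimes M^\vee\otimes\cP)\oplus H^0(\cG\otimes\cP).
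\]
If $M$ is non-special, then $U=V$ and we are done. If $M=\omega_Y$, write $U=\CC u\oplus V$, where $u$ has component $1$ in $H^0(\cO_Y)$. For $z\in V\otimes H^0(M)$, the first component of the image of $u\otimes w+z$ is $j(w)$. So every element of the kernel has $w=0$.
\end{proof}

\section{The Gaussian map of a Tschirnhausen bundle}\label{sec:gauss}

In view of the sequence $0\to M\otimes\omega_Y\to\cP\to M\to0$, the map $\Phi_V$ combines the multiplication $V\otimes H^0(M)\to H^0(\cG\otimes M)$ with Wahl's Gaussian map \cite{Wahl} on its kernel. We first treat $V=H^0(\cG)$, and then raise the degree of $\cE$ while keeping $\dim V$ fixed.

\begin{lemma}\label{lem:complete}
If $H^0(N_Y\otimes\cE^\vee)=0$, then $\cE$ is $\chi(\cG)$-good.
\end{lemma}

\begin{proof}
Since $N_Y\otimes M^\vee$ is globally generated, $M$ is a subsheaf of $N_Y$. Hence $H^1(\cG)^\vee=H^0(M\otimes\cE^\vee)=0$. Also $H^1(\cG\otimes N_Y^\vee\otimes M)^\vee=H^0(N_Y\otimes\cE^\vee)=0$. Now tensor \eqref{eq:jet} with $\cG$.
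\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $Y$ carries an $a$-good attainable bundle $\cE$ of degree $e_0$. Let $e\ge e_0$ satisfy $2e+4n(\gamma-1)\le a\,h^0(M)$. Then $Y$ has a simple covering whose Tschirnhausen bundle is $a$-good of degree $e$. If \eqref{eq:va} holds for $\cE$, it can be required for this covering too.
\end{lemma}

\begin{proof}
By openness we may assume that $\cE$ comes from a simple covering, and by induction that $e=e_0+1$. Let $\Phi_V$ be surjective with $\dim V=a$, and put $K=\ker\Phi_V$. By \eqref{eq:target}, $\dim K\ge2$. The space $K$ contains no tensor of rank one, because $v\otimes j(w)\ne0$ for non-zero $v$ and $w$.

We claim that $(\ell\otimes1)(K)\subseteq H^0(M)$ has dimension at least two for some $\ell\in V^\vee$. Take independent elements $\sum v_i\otimes w_i$ and $\sum v_i'\otimes w_i$ of $K$, where $(w_i)$ is a basis of $H^0(M)$. We may assume that $v_1,v_2$ are independent. If the claim fails, then $v_iv_k'=v_kv_i'$ in $\operatorname{Sym}^2V$ for all $i,k$. Unique factorization gives $v_1'=cv_1$ with $c\in\CC$, and then $v_i'=cv_i$ for all $i$, a contradiction.

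Two independent sections of $M$ have non-zero Wronskian. So for such an $\ell$ and a general $p\in Y$ the composition
\begin{equation}\label{eq:Kp}
K\xrightarrow{\ \ell\otimes1\ }H^0(M)\xrightarrow{\ j\ }\cP|_p
\end{equation}
is surjective. Lemma \ref{lem:attain}(a) gives an attainable $\cE'\supset\cE$ with quotient $\cO_p$. For the corresponding bundle $\cG'\supset\cG$ we have $H^1(\cG')=0$ and $H^0(\cG')=H^0(\cG)\oplus\CC\sigma$ for some $\sigma$, and there is an exact sequence
\[
0\to H^0(\cG\otimes\cP)\to H^0(\cG'\otimes\cP)\to\cP|_p\to0 .
\]
Put $V_t=\{v+t\ell(v)\sigma: v\in V\}$. Identifying $V_t$ with $V$, we have $\Phi_{V_t}=\Phi_V+t\Psi$, where $\Psi(v\otimes w)=\ell(v)\,\sigma\otimes j(w)$. Choose a complement $K'$ of $K$ in $V\otimes H^0(M)$. For $t\ne0$, the map $\Phi_{V_t}$ has the same image as the map which equals $\Phi_V+t\Psi$ on $K'$ and $\Psi$ on $K$. The latter is surjective at $t=0$, since $\Phi_V(K')=H^0(\cG\otimes\cP)$ and \eqref{eq:Kp} is surjective. Hence $\Phi_{V_t}$ is surjective for general $t$, and $\cE'$ is $a$-good. Condition \eqref{eq:va} passes from $\cG$ to $\cG'$. We conclude by openness.
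\end{proof}

To obtain the vanishing in Lemma \ref{lem:complete} with no loss in the degree, we degenerate $Y$ to a nodal curve with elliptic normalization.

\begin{lemma}\label{lem:transfer}
Let $(Y_t)$ be a flat family of curves of genus $\gamma$ over a disc, smooth for $t\ne0$. Assume that $Y_0$ is nodal and that its normalization is a disjoint union of elliptic curves $C_1,\dots,C_c$. Let $(\cF_t)$ be a family of vector bundles such that the pull-backs of $\cF_0$ to the $C_i$ are semistable of equal slope. Let $e$ be an integer with
\[
e\ge n(\gamma+c),\qquad c\mid e+n(\gamma-1),\qquad \mu(\cF_t)\le \frac en+\gamma-1 .
\]
Then for small $t\ne0$ there is an attainable bundle $\cE$ of degree $e$ on $Y_t$ with $H^0(\cF_t\otimes\cE^\vee)=0$.
\end{lemma}

\begin{proof}
Write $e+n(\gamma-1)=c(a+nb)$ with integers $a,b$ and $1\le a\le n$. By \cite[Theorem 1.4]{CLVt}, a general primitive simple covering of an elliptic curve with $2a>0$ branch points has semistable Tschirnhausen bundle. Choose such a covering of degree $m$ of each $C_i$. After a translation, it is \'etale over the preimages of the nodes. Gluing the fibres over these points gives a covering of $Y_0$ which is \'etale over the nodes. It is an admissible covering, and it extends to a family of simple coverings of the $Y_t$ for small $t$ \cite[\S4]{HM}. Let $\cT_t$ be their Tschirnhausen bundles, of degree $ca$.

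Let $\nu$ be the normalization of $Y_0$, and let $\widetilde B$ be a general line bundle of degree $-b$ on each $C_i$. The bundle $W=\nu^*(\cF_0\otimes\cT_0^\vee)\otimes\widetilde B$ is semistable on each $C_i$, of slope $\mu(\cF_t)/c-a/n-b\le0$. Since $\widetilde B$ is general, $H^0(W)=0$.

Let $p_k,q_k$ be the preimages of the $k$-th node. Gluing the fibres of $\widetilde B(\sum q_k)$ at $p_k$ and $q_k$, with a scaling parameter $\tau\ne0$, gives a line bundle $B_0$ on $Y_0$ with $\chi(B_0)=\chi(\widetilde B)=-cb$. The sections of $\cF_0\otimes\cT_0^\vee\otimes B_0$ are the sections $s$ of $W(\sum q_k)$ satisfying $s(q_k)=\tau s(p_k)$ for all $k$. At $\tau=0$ the solution space of these equations is $H^0(W)=0$. So it is zero for general $\tau$.

Extend $B_0$ to line bundles $B_t$ on $Y_t$. For small $t$ we have $H^0(\cF_t\otimes\cT_t^\vee\otimes B_t)=0$, and
\[
\deg B_t^\vee=cb-\gamma+1=\frac{e-ca}{n}\ge\gamma .
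\]
For $t\neq0$ we may therefore replace $B_t^\vee$ by $\cO(D)$, where $D$ is a general effective divisor of this degree. The bundle $\cE=\cT_t(D)$ has degree $e$ and is attainable by Lemma \ref{lem:attain}(c).
\end{proof}

We now use the following facts from \cite[Lemma 3.1 and Theorem 4.1]{CLVn}. Let $\gamma\ge7$, let $C\subset\PP^{\gamma-1}$ be an elliptic normal curve, and let $\Gamma$ be a general rational curve of degree $\gamma-2$ through the $\gamma$ points of a general hyperplane section of $C$. Then $N_{C\cup\Gamma}|_C$ is semistable, and
\begin{equation}\label{eq:NGamma}
N_{C\cup\Gamma}|_\Gamma\cong
\begin{cases}
\cO(\gamma+1)^{\oplus(\gamma-2)}&\text{for $\gamma$ odd},\\
\cO(\gamma)\oplus\cO(\gamma+1)^{\oplus(\gamma-4)}\oplus\cO(\gamma+2)&\text{for $\gamma$ even}.
\end{cases}
\end{equation}
The nodal curve $C\cup\Gamma$ has genus $\gamma$ and is canonically embedded, because $\omega(-1)$ has degree zero on both components and has a section by Riemann--Roch. The divisibility argument in the next proof is adapted from \cite{CLVn}.

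\begin{lemma}\label{lem:nodal}
Let $\gamma\ge7$, and let $Y_0$ be obtained from a general elliptic curve by identifying $\gamma-1$ general pairs of points. Then $\omega_{Y_0}$ is very ample, and the pull-back $N$ of $N_{Y_0/\PP^{\gamma-1}}$ to the normalization is semistable.
\end{lemma}

\begin{proof}
Take a deformation of $C\cup\Gamma$ over a smooth curve which preserves $\gamma-1$ nodes and has equation $xy=t$ at the remaining one. The nearby fibres are irreducible, with elliptic normalization and very ample dualizing sheaf. Their canonical normal bundles have rank $\gamma-2$ and slope
\[
\mu_0=\frac{(2\gamma-2)(\gamma+1)}{\gamma-2}.
\]
The normalization of the total space is a smooth surface, whose special fibre consists of $C$ and $\Gamma$ meeting at one point. Pull the relative normal bundle back to this surface. A term $F$ of the Harder--Narasimhan filtration on the generic fibre extends to a saturated subsheaf. This extension is reflexive, hence locally free, and it is a subbundle outside finitely many points. So it restricts to subsheaves of $N_{C\cup\Gamma}|_C$ and $N_{C\cup\Gamma}|_\Gamma$. Adding the two degrees, and using the semistability on $C$ and \eqref{eq:NGamma}, we get
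\begin{equation}\label{eq:excess}
\deg F\le\mu_0\rk F+1 .
\end{equation}
This bound on the Harder--Narasimhan polygon is an open condition, and the curves $Y_0$ form an irreducible family. So \eqref{eq:excess} holds for every subbundle $F\subseteq N$ when $Y_0$ is general.

Fix a general elliptic curve $C$. For $x\in C^{2\gamma-2}$ let $Y_0$ be obtained by gluing $x_{2i-1}$ to $x_{2i}$ for all $i$. Suppose that $N$ is unstable for general $x$, and let $F$ be its maximal destabilizing subbundle, of degree $\delta$. Then $x\mapsto\det F$ is a rational map $f:C^{2\gamma-2}\dashrightarrow\Pic^\delta C\cong C$. Like any rational map between these abelian varieties, it has the form $f(x)=f_0+\sum\alpha_i(x_i)$ with endomorphisms $\alpha_i$ of $C$.

The map $f$ is invariant under the permutations preserving the set of pairs. These act transitively on the indices, so all $\alpha_i$ equal one endomorphism $\alpha$. Translating all $x_i$ by $u\in C$ translates $F$, and hence adds $\delta u$ to $f(x)$. Thus $(2\gamma-2)\alpha=\delta$ in $\operatorname{End}C$. Evaluating at a point of order $2\gamma-2$ shows that $2\gamma-2$ divides $\delta$. Therefore $\delta-\mu_0\rk F$ is a positive integer multiple of $(2\gamma-2)/(\gamma-2)>2$. This contradicts \eqref{eq:excess}.
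\end{proof}

In genus $4$ and $6$ the canonical normal bundle is unstable. Recall that a general canonical curve of genus $4$ is a cubic section of a smooth quadric $S\subset\PP^3$, and that a general canonical curve of genus $6$ is a quadric section of the smooth quintic del Pezzo surface $S\subset\PP^5$.

\begin{prop}\label{prop:gauss}
Let $\gamma\ge3$ and suppose that
\[
r\le e-n(\gamma-1),\qquad r\gamma\ge2e+4n(\gamma-1).
\]
If $\gamma\in\{4,6\}$, suppose also that $e\ge15n$. Then the Tschirnhausen bundle of a general member of $\cH_e$ is $r$-good with respect to $M=\omega_Y$.
\end{prop}

\begin{proof}
Here $\cG=\cE$. By Lemmas \ref{lem:hurwitz} and \ref{lem:step}, it is enough to find one non-hyperelliptic curve $Y$ with an $r$-good attainable bundle of degree at most $e$. Put $e_0=r+n(\gamma-1)\le e$. The two inequalities give
\begin{equation}\label{eq:r6n}
r(\gamma-2)\ge6n(\gamma-1).
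\end{equation}
In the first two cases below we find an attainable $\cE$ of degree $e_0$ with $H^0(N_Y\otimes\cE^\vee)=0$. It is then $r$-good by Lemma \ref{lem:complete}.

\smallskip
\emph{Case 1: $\gamma\ge7$.} By \eqref{eq:r6n} we have $e_0>n(\gamma+5)$ and
\[
\frac{e_0}{n}+\gamma-1\ge2\gamma+4+\frac6{\gamma-2}=\mu_0 .
\]
Apply Lemma \ref{lem:transfer}, with $c=1$, to a smoothing of the curve of Lemma \ref{lem:nodal} and to the canonical normal bundles of its fibres.

\smallskip
\emph{Case 2: $\gamma\in\{3,5\}$, or $\gamma\in\{4,6\}$ and $e_0\ge15n$.} For $Y$ general of genus $3,4,5,6$ respectively, the equations of $Y$ give
\[
N_Y=\omega_Y^4,\qquad N_Y=\omega_Y^2\oplus\omega_Y^3,\qquad N_Y=(\omega_Y^2)^{\oplus3},\qquad N_Y\subset(\omega_Y^2)^{\oplus6}.
\]
Put $b=14,15,12,15$ respectively. Each line bundle displayed has degree at most $b+\gamma-1$. We have $e_0\ge bn$, by \eqref{eq:r6n} or by assumption. Take $\cE=\bigoplus\cO_Y(D_i)$, with general $D_i$ of degrees at least $b$ and total degree $e_0$. It is attainable by Lemma \ref{lem:attain}(b). The required vanishing holds because a general line bundle of degree at most $\gamma-1$ has no sections.

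\smallskip
\emph{Case 3: $\gamma\in\{4,6\}$ and $e_0<15n$.} We construct an $r$-good attainable bundle of degree $15n$. Put $w=15n-e_0$, so that $V$ must have codimension $w$ in $H^0(\cE)$. From $r\gamma\ge30n+4n(\gamma-1)$ we get $w\le3n/2$ if $\gamma=4$, and $w\le5n/3$ if $\gamma=6$. Put $q=4$ if $\gamma=4$ and $q=2$ if $\gamma=6$. Then $e_1:=15n-qw$ is at least $9n$, respectively at least $35n/3$.

For $Y\subset S$ as above consider
\[
Q:=N^\vee_{S/\PP^{\gamma-1}}(1)|_Y\ \subset\ N_Y^\vee\otimes\omega_Y\ \subset\ H^0(\omega_Y)\otimes\cO_Y .
\]
The fibre $Q|_p$ consists of the linear forms vanishing on the tangent plane to $S$ at $p$. We claim that $Y$ can be chosen so that
\begin{enumerate}
\item[(1)] $Q|_{p_1}+\dots+Q|_{p_q}=H^0(\omega_Y)$ for general $p_1,\dots,p_q\in Y$;
\item[(2)] some attainable $\cE_1$ of degree $e_1$ has $H^0(N_{S/\PP^{\gamma-1}}|_Y\otimes\cE_1^\vee)=0$.
\end{enumerate}
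For $\gamma=4$, four general points of $Y$ are independent, and so are their polar planes with respect to $S$. This is (1). For (2), note that $N_{S/\PP^3}|_Y$ has degree $12$, and take a sum of general line bundles of degrees at least $9$.

For $\gamma=6$, the secant variety of $S$ is $\PP^5$ by Severi's theorem, since $S$ is not the Veronese surface. By Terracini's lemma two general tangent planes of $S$ are disjoint, so (1) holds for a general $Y\in|\cO_S(2)|$. Degenerate $Y$ in a general pencil to the union of two general hyperplane sections $C_1,C_2$. The restriction of $N_{S/\PP^5}$ to $C_i$ is the normal bundle of an elliptic normal quintic in $\PP^4$. It has slope $25/3$, and normal bundles of elliptic normal curves are semistable \cite{EL}. Since $e_1\geq 8n$, the number $e_1+5n=20n-2w$ is even, and $e_1/n+5\ge50/3$, Lemma \ref{lem:transfer} with $c=2$ gives (2). This proves the claim.

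By openness we may assume that $\cE_1$ comes from a simple covering. As in Lemma \ref{lem:complete}, (2) gives $H^1(\cE_1\otimes Q)=0$ and $H^1(\cE_1)=0$. Choose general points $p_{ik}$, for $1\le i\le w$ and $1\le k\le q$. Let $\cE\supset\cE_1$ be an attainable bundle with quotient $\bigoplus\cO_{p_{ik}}$. It has degree $15n$, and
\[
H^0(\cE\otimes Q)\to\bigoplus_{i,k}Q|_{p_{ik}}
\]
is surjective. Let $\ell_i\in H^0(\cE)^\vee$ be the sum over $k$ of the maps $H^0(\cE)\to\cO_{p_{ik}}\cong\CC$. We have $H^1(\cE)=H^1(\cE\otimes Q)=0$, and by (1) the composition
\begin{equation}\label{eq:ell}
H^0(\cE\otimes Q)\subset H^0(\cE)\otimes H^0(\omega_Y)\xrightarrow{\ (\ell_i\otimes1)_i\ }H^0(\omega_Y)^{\oplus w}
\end{equation}
is surjective.

By openness, functionals $\ell_i$ making \eqref{eq:ell} surjective exist for the Tschirnhausen bundle $\cE$ of a general member of the irreducible space $\cH_{15n}(Y)$. For this $\cE$ the map $\Phi_{H^0(\cE)}$ is surjective, because the argument of Case 2 applies to every smooth cubic, respectively quadric, section of $S$. The $\ell_i$ are independent, so $V=\bigcap\ker\ell_i$ has dimension $r$. By \eqref{eq:ell},
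\[
H^0(\cE)\otimes H^0(\omega_Y)=V\otimes H^0(\omega_Y)+H^0(\cE\otimes Q).
\]
The last summand lies in $\ker\Phi_{H^0(\cE)}$. Hence $\Phi_V$ is surjective.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

We keep the notation \eqref{eq:num}, and begin with the necessity of condition (ii).

\begin{prop}\label{prop:exceptions}
If $\gamma\in\{4,6\}$ and $e<15n$, then $\cD^m_{d,g,r}$ is not a component of $\cI_{d,g,r}$.
\end{prop}

\begin{proof}
Suppose it is. Then the Hilbert scheme has a non-empty open subset $\Omega$ each of whose points is embedded by a subseries of $|R_\varphi|$, for some $\varphi\in\cH_e$ whose base is a canonical curve $Y\subset S$ as in Section \ref{sec:gauss}. Take $[X]\in\Omega$, and let $f:X\to Y\subset S$ be the composite map. In both genera
\[
-K_S\cdot Y=16-\gamma\qquad\text{and}\qquad\dim|Y|=15 .
\]
By deformation theory, the space of maps from curves of genus $g$ to $S$ has dimension at $f$ at least
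\[
-K_S\cdot f_*X+g-1=m(16-\gamma)+e+m(\gamma-1)=15m+e .
\]
The simple $m$-sheeted coverings of smooth members of $|Y|$ depend on $15+2e$ parameters, and $15+2e<15m+e$. So $f$ has a deformation $f_t:X_t\to S$ over a curve whose general member is not such a covering.

For $t$ near $0$ the image of $f_t$ spans $\PP^{\gamma-1}$. Since $h^0(f^*\cO(1))=\gamma$, semicontinuity gives $h^0(f_t^*\cO(1))=\gamma$. Hence $h^0(\omega_{X_t}\otimes f_t^*\cO(-1))$ is constant, and the embedding of $X$ extends to embeddings $X_t\subset\PP^r$ by these line bundles. For $t$ near $0$ we have $[X_t]\in\Omega$, so $f_t^*\cO(1)\cong\varphi_t^*\omega_{Y_t}$ for some $\varphi_t:X_t\to Y_t$ in $\cH_e$ with $Y_t$ non-hyperelliptic. As $f_t$ is given by a complete linear series, it is $\varphi_t$ followed by a canonical embedding of $Y_t$. The image lies on $S$, and $m[Y_t]=m[Y]$ gives $Y_t\in|Y|$. This contradicts the choice of $f_t$.
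\end{proof}

\begin{proof}[\bf Proof of Theorem A]
Suppose that $\cD^m_{d,g,r}$ is non-empty. Its general point is determined by a covering $\varphi\in\cH_e$ and by $r+1$ sections of $\cO_X(R_\varphi)$ up to a common scalar. By the theorem of de Franchis and Severi, a curve has only finitely many non-constant maps to curves of genus at least two, up to isomorphism of the target. Since $R+1=d-g+1+\gamma$, Lemma \ref{lem:hurwitz} gives
\begin{equation}\label{eq:dim}
\dim\cD^m_{d,g,r}=3\gamma-3+d+(r+1)(R+1)-1=\lambda_{d,g,r}+\varepsilon .
\end{equation}
So (i) is necessary. Condition (ii) is necessary by Proposition \ref{prop:exceptions}.

Conversely, assume (i) and (ii). Together with $r\le R$, condition (i) implies \eqref{eq:r6n}. Hence $\gamma\ge3$, $r>6n$ and $e>n(\gamma+5)$. Take $M=\omega_Y$. By Lemma \ref{lem:attain}(b), a sum of general line bundles of degrees at least $\gamma+3$ and total degree $e$ is attainable. So \eqref{eq:va} holds for a general $\varphi\in\cH_e$, and $\cO_X(R_\varphi)$ is very ample by Lemma \ref{lem:normal}(b). A general subspace $U$ of $r+1$ sections therefore embeds $X$ in $\PP^r$. In particular $\cD^m_{d,g,r}$ is non-empty.

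The space $V=U\cap H^0(\cE)$ is a general subspace of dimension $r$, so $\Phi_V$ is surjective by Proposition \ref{prop:gauss}. By Lemma \ref{lem:normal}(c) and \eqref{eq:target},
\[
h^1(N_{X/\PP^r})=r\gamma-2e-4n(\gamma-1)=\varepsilon .
\]
The tangent space to the Hilbert scheme at $[X]$ thus has dimension $h^0(N_{X/\PP^r})=\lambda_{d,g,r}+\varepsilon$. By \eqref{eq:dim}, the Hilbert scheme is smooth at $[X]$, and $\cD^m_{d,g,r}$ is the component through this point.
\end{proof}

The case $m=2$ of Proposition \ref{prop:gauss} also removes the hypotheses $\gamma\ge10$, $e\ge2\gamma+1$ and $r\ge\gamma$ from the construction of components in \cite[Theorem A$_m$]{CIK25}. The deduction follows \cite{CIK21, CIK25}.

\begin{coro}
Let $\gamma\ge3$ and $(2e+4\gamma-4)/\gamma\le r\le e-\gamma+1$, with $e\ge15$ if $\gamma\in\{4,6\}$. Consider the cones in $\PP^r$ over general non-special curves $Y\subset\PP^{r-1}$ of degree $e$ and genus $\gamma$, and let $H$ be the hyperplane class on their resolutions. For every $l\ge2$, the images of the general members of $|lH|$ are dense in a generically smooth component of the Hilbert scheme of $\PP^r$.
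\end{coro}

\begin{proof}
Let $Y$ be embedded by $V\subseteq H^0(\cE)$, where $\cE=\cO_Y(1)$, and put $N=N_{Y/\PP^{r-1}}$. The local computation in Lemma \ref{lem:normal}(c) gives $H^1(N(-1))^\vee\cong\ker\Phi_V$, with $M=\omega_Y$. By Proposition \ref{prop:gauss} this space has dimension $r\gamma-2e-4(\gamma-1)$. Since $\chi(N(-1))=2e-(r-4)(\gamma-1)$, we get $h^0(N(-1))=r$. If $N(-2)$ had a section $\sigma\ne0$, then $H^0(N(-1))=V\sigma$. This is impossible, because $N(-1)$ is globally generated of rank at least two.

Let $\psi:X\to Y$ be the projection of a general $X\in|lH|$. Then $\psi_*\cO_X=\bigoplus_{i=0}^{l-1}\cO_Y(-i)$, and \cite[Lemma 4 and Corollary 5]{CIK21} give the exact sequence
\[
0\to\cO_X(l)\to N_{X/\PP^r}\to\psi^*N\to0 .
\]
Hence $h^0(N_{X/\PP^r})\le h^0(\cO_X(l))+h^0(N)+r$. The three terms count the parameters of $X\in|lH|$, of the unobstructed curve $Y$, and of the vertex. A given $X$ arises from finitely many cones, by the theorem of de Franchis and Severi. So the bound equals the dimension of the family.
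\end{proof}

\section{Proof of Theorem B}\label{sec:B}

We now take $M$ non-special, and $d$ is no longer given by \eqref{eq:dR}. For $\gamma=0$ the curves below are of the classical kind studied in \cite{Har82, MS89}. We use the following case of the theorem of Atanasov, Larson and Yang \cite[Theorem 1.3]{ALY}: if $Y$ is a general non-special projective curve of genus $\gamma\ne2$ and $D$ is a general effective divisor of any degree, then $H^0(N_Y(-D))=0$ or $H^1(N_Y(-D))=0$.

\begin{prop}\label{prop:regular}
Let $m\ge3$ and $c:=\lfloor(r+1)/n\rfloor$. Suppose that either $\gamma\ge3$ and $c\ge4$, or $\gamma=0$ and $c\ge2$. Let $k\ge2\gamma+3$ and $e$ be integers such that $s:=k-\gamma+1$ satisfies
\[
c(s-2)\ge2(k+\gamma-1),\qquad (r+1)s=2e+4n(\gamma-1).
\]
Put $g=e+1+m(\gamma-1)$ and $d=2g-2-mk$. Then $\cI_{d,g,r}$ has a regular component whose general member $X$ satisfies $h^1(\cO_X(1))=s$ and is mapped by $|\omega_X(-1)|$ with degree $m$ onto its image.
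\end{prop}

\begin{proof}
Let $Y$ be general of genus $\gamma$, and let $M$ be general of degree $k$, so that $h^0(M)=s$. Write $r+1=c_1+\dots+c_n$ with $c_i\ge c$. Let $\cE=\bigoplus\cO_Y(D_i)$, where $D_i$ is general of degree $c_i+s\geq\gamma$. We have
\[
\chi(N_Y(-D_i))=2(k+\gamma-1)-c_i(s-2)\le0,
\]
so $H^0(N_Y\otimes\cE^\vee)=0$. The summands of $\cG$ are general line bundles of degrees $c_i+\gamma-1$. Hence \eqref{eq:va} holds and $\chi(\cG)=r+1$. By Lemma \ref{lem:complete}, $\cE$ is $(r+1)$-good, and \eqref{eq:target} then shows that $\deg\cE\le e$.

Lemma \ref{lem:step} gives a simple covering $\varphi:X\to Y$ whose Tschirnhausen bundle has degree $e$, is $(r+1)$-good and satisfies \eqref{eq:va}. By Lemma \ref{lem:normal}, a general subspace $V\subseteq H^0(L)$ of dimension $r+1$ embeds $X$ in $\PP^r$. The map $\Phi_V$ is a surjection between spaces of the same dimension, so $H^1(N_{X/\PP^r})=0$. Thus $[X]$ is a smooth point of a regular component.

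The nearby data $(Y,\varphi,M)$, together with $r+1$ sections of $L$ up to a common scalar, depend on
\[
(3\gamma-3+2e)+\gamma+(r+1)(d-g+1+s)-1=\lambda_{d,g,r}
\]
parameters. They are determined by the embedded curve, because $|\omega_X(-1)|=\varphi^*|M|$ by Lemma \ref{lem:normal}(a). So these curves are dense in the component.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
A general member of the distinguished component has $h^1(\cO_X(1))=\max\{0,g-d+r\}$. This number will be at most $2$ in our examples, while $s\ge4$. So the components given by Proposition \ref{prop:regular} differ from the distinguished one.

For $r\ge5$ take $\gamma=0$, $m=3$ and $k$ large and odd. Proposition \ref{prop:regular} applies with
\[
g=\tfrac12(r+1)(k+1)+2,\qquad d=(r-2)k+r+3 .
\]
If $r=5$, then $d=g+3$ and $\rho=g-12\ge0$. If $r\ge6$, then $d\ge g+r$. This gives two regular components.

It remains to prove the bound $(3r-5)/28$, for which we may assume $r\ge11$. Consider the integers $m$ with
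\[
\frac{r+3}{7}<m<\frac{r+1}{4}.
\]
They satisfy $m\ge3$ and $c\ge4$, and there are at least $(3r-5)/28-1$ of them. Let $T$ be a large common multiple of the numbers $m(r+2m-3)$, and put $g=2T+1$ and $d=3T$. Then $d\ge g+r$. For each $m$ set
\[
k=\frac Tm,\qquad \gamma-1=\frac{r+1-4m}{r+2m-3}\,k,\qquad e=2T-m(\gamma-1).
\]
Then $(r+1)s=2e+4n(\gamma-1)$. The bounds on $m$ say that the ratio $(\gamma-1)/k$, which does not depend on $T$, lies strictly between $0$ and $1/3$. So for large $T$ we have $\gamma\ge3$ and $k\ge3(\gamma-1)+4$. This gives $k\ge2\gamma+3$ and $4(s-2)\ge2(k+\gamma-1)$.

Proposition \ref{prop:regular} now yields a regular component of $\cI_{3T,2T+1,r}$ for each $m$. These components are distinct, since $m$ is the degree of the map defined by $|\omega_X(-1)|$. Together with the distinguished component they number at least $(3r-5)/28$.
\end{proof}

\end{document}
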